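# Distribution-free goodness of fit tests for Markov random field models without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser, Lahiri and Nordman assess Markov random field models through residuals that are i.i.d. uniform within each conclique when the parameter is known. Their limit theorem for composite hypotheses requires a mixing field on a lattice, and the limit depends on the model. We show that the dependence between concliques and the effect of estimation can both be removed. When residuals are computed during one Gibbs sweep at suitably randomized estimates, the entire residual vector is i.i.d. uniform up to an explicit error in total variation. No mixing, stationarity, lattice structure or bound on neighborhood sizes is assumed, and the data may be discrete. For conditional Gaussian models the error is zero. We also find the limit law of the original residual processes without mixing. It is a mixture of Gaussian laws, and need not be Gaussian.

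## 1. Introduction

A Markov random field (MRF) model describes spatial or network data through one conditional distribution for each site [3]. These distributions are usually simple, while the joint law may have an intractable normalizing constant and long-range dependence. It is therefore desirable that a goodness of fit (GOF) test be both computed and justified from the conditional distributions alone.

Let $\mathcal S$ be a set of $N$ sites, each with a finite neighborhood $\mathcal N(s)\not\ni s$. We observe a real vector $Y$ indexed by $\mathcal S$ and any further sites in these neighborhoods. The model states that, for some $\theta_0\in\Theta\subset\mathbb R^p$,
$$
\Pr(Y_s\le x\mid Y_t,\ t\ne s)=F_{s,\theta_0}(x\mid Y),\qquad s\in\mathcal S, \tag{1.1}
$$
where $F_{s,\theta}(\cdot\mid y)$ depends on $y$ only through its values on $\mathcal N(s)$. Throughout, $P$ denotes any law of $Y$ satisfying (1.1).

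Kaiser, Lahiri and Nordman [15] partition the sites into concliques, which are sets containing no pair of neighbors. They prove that probability integral transforms at $\theta_0$ are i.i.d. uniform within each conclique. Their main limit result, Theorem 4.4, treats the conclique-wise empirical processes with an estimated parameter, for a field on $\mathbb Z^d$ that is strongly mixing at a prescribed rate. The limit is not distribution-free. As they explain, a martingale transformation within each conclique would not cure this, because the concliques remain dependent. The justification of a resampling calibration is left open.

We strengthen these results in three ways.

1. We construct residuals that are i.i.d. uniform *across all concliques and with the parameter estimated*, up to a finite-sample error in total variation (Theorem 4.1, our main result). Every test of i.i.d. uniformity then becomes a GOF test. For conditional Gaussian models the statement is exact (Theorem 3.1).
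2. The construction gives Monte Carlo $p$-values, with an error bound, for the unmodified statistics of [15] (Corollary 4.3).
3. For the unmodified residuals and estimators of pseudolikelihood type, we remove the mixing and lattice assumptions from the limit theorem itself (Theorem 4.5).

Later work on this testing problem includes a conclique-based Gibbs sampler for bootstrap calibration [16] and a test designed for binary fields [6]. Central limit theorems that replace mixing by conditional centering appear in [13, 8] and, with dense interactions and mixed normal limits, in Deb [9]. They concern finitely many sums. The finite-dimensional part of our Theorem 4.5 adapts the argument of Comets and Janžura [8].

The construction also has antecedents. Neal [19] and Murray and Elliott [18] write a Gibbs update as a measure-preserving map on a space enlarged by uniform variables, and this is the mechanism behind Theorem 2.1. Randomizing an estimate to restore a known null distribution goes back to Durbin [10]; see also Johnson [14]. Matching simulated to observed statistics with a fixed random seed is due to Engen and Lillegård [11]. Our estimate (3.2) is a smoothed version of the one-step rule of Awan and Cai [1], who give evidence, but no proof, that their synthetic i.i.d. samples converge to the true law in total variation. Barber and Janson [2] use a perturbed estimator, and Bhaduri et al. [5] use posterior draws, to produce approximately exchangeable copies of a data set. The additional property needed here is that the residuals of a conclique be nearly uniform and also nearly independent of the copy that replaces it. This is proved in Lemma 7.1.

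Section 2 defines the residuals and Section 3 the tests. Distributional results are stated in Section 4 and illustrated in Section 5. Section 6 gives concluding remarks, and Section 7 contains the proofs.

## 2. Swept spatial residuals

### 2.1. Concliques

Fix a partition of $\mathcal S$ into concliques $\mathcal C_1,\dots,\mathcal C_q$ of sizes $n_1,\dots,n_q$. Thus $\mathcal N(s)\cap\mathcal C_j=\varnothing$ for $s\in\mathcal C_j$. We call the values of $Y$ outside $\mathcal C_j$ the *environment* of $\mathcal C_j$. For $s\in\mathcal C_j$, the right side of (1.1) is a function of the environment. Hence, given the environment, the variables in $\mathcal C_j$ are independent with distribution functions $F_{s,\theta_0}$.

Let $A_s,V_s$, $s\in\mathcal S$, be i.i.d. Uniform$(0,1)$ and independent of $Y$. Write $F^-$ for a left limit and $Q_{s,\theta}(\cdot\mid y)$ for the quantile function of $F_{s,\theta}(\cdot\mid y)$. The residuals of [15] are $U_s(\theta;Y)$, where
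$$
U_s(\theta;y)=(1-A_s)F_{s,\theta}(y_s\mid y)+A_sF^-_{s,\theta}(y_s\mid y). \tag{2.1}
$$
We use two standard properties of this transform (cf. [7]). If a variable has the distribution function used to transform it, the result is uniform. Moreover, applying the quantile function to the result recovers the variable almost surely.

### 2.2. Defining swept residuals

Put $Y^0=Y$. For $j=1,\dots,q$, *step $j$* selects a parameter value $\tilde\theta_j$ and sets
$$
U_s^*=U_s(\tilde\theta_j;Y^{j-1}),\qquad Y^j_s=Q_{s,\tilde\theta_j}(V_s\mid Y^{j-1}),\qquad s\in\mathcal C_j, \tag{2.2}
$$
with $Y^j=Y^{j-1}$ outside $\mathcal C_j$. Each *swept residual* $U_s^*$ is thus a transform of the observed value $Y_s$. Once an observation has supplied its residual, it is replaced by a simulated value.

Let $\lambda$ denote the uniform law on a unit cube of the appropriate dimension.

**Theorem 2.1.** *If (1.1) holds and $\tilde\theta_j=\theta_0$ for all $j$, then $(U^*,Y^q)$ has law $\lambda\otimes P$. In particular, all $N$ swept residuals are i.i.d. uniform.*

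## 3. Methodology: Goodness of fit tests

### 3.1. Testing a simple null hypothesis

Define
$$
W^*_{jN}(u)=n_j^{-1/2}\sum_{s\in\mathcal C_j}\{\mathbb I(U_s^*\le u)-u\},\qquad u\in[0,1]. \tag{3.1}
$$
With $\tilde\theta_j=\theta_0$, these are $q$ independent uniform empirical processes. The Kolmogorov–Smirnov and Cramér–von Mises combinations of [15], applied to (3.1), have null distributions depending only on $n_1,\dots,n_q$. The $N$ residuals may also be pooled.

### 3.2. Testing a composite null hypothesis

Suppose that $F_{s,\theta}$ has a positive density $f_{s,\theta}=\exp(\ell_{s,\theta})$ with respect to a $\sigma$-finite measure $\mu_s$ free of $\theta$. We suppress the dependence on neighboring values, take all functions to be jointly measurable, and denote derivatives in $\theta$ by dots. For a conclique $\mathcal C_j$ in a given environment, put
$$
S_\theta(x)=n_j^{-1/2}\sum_{s\in\mathcal C_j}\dot\ell_{s,\theta}(x_s),\qquad
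I_\theta=n_j^{-1}\sum_{s\in\mathcal C_j}\int\dot\ell_{s,\theta}\dot\ell_{s,\theta}'f_{s,\theta}\,d\mu_s,
$$
and $Q_\theta v=(Q_{s,\theta}(v_s))_{s\in\mathcal C_j}$.

Let $\bar\theta=\bar\theta(Y)\in\Theta$ be any pilot estimator. Let $\zeta_1,\dots,\zeta_q$ be standard normal $p$-vectors, independent of each other and of everything else. At step $j$, let $X$ be the values on $\mathcal C_j$, take the environment from $Y^{j-1}$, and use
$$
\tilde\theta_j=\bar\theta+n_j^{-1/2}\Big[I_{\bar\theta}^{-1}\{S_{\bar\theta}(X)-S_{\bar\theta}(Q_{\bar\theta}V)\}+\epsilon_j\zeta_j\Big]. \tag{3.2}
$$
The constants $\epsilon_j$ are specified in Theorem 4.1. If (3.2) is undefined or falls outside $\Theta$, use $\bar\theta$.

It is essential that the same $V$ appear in (2.2) and (3.2). The replacement values then have nearly the same score as the observations, while the residuals have nearly the same score as $V$.

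### 3.3. Conditional Gaussian models

Suppose that the conditional law of $Y_s$ is $N(w_s'b,\tau^2)$. Here $w_s\in\mathbb R^k$ is a known function of the neighboring values, and $b$ and $\tau>0$ are unknown. The models in Sections 5 and 6 of [15] have this form.

In this case the matching can be done exactly, by the random substitution of [10]. At step $j$, let $\Pi$ be the orthogonal projection onto the column space of the matrix with rows $w_s'$, $s\in\mathcal C_j$, computed from $Y^{j-1}$. Let $G$ be the vector of standard normal quantiles of $V_s$, $s\in\mathcal C_j$. Choose $\tilde\theta_j=(\tilde b,\tilde\tau)$ so that
$$
\tilde\tau=\frac{\|X-\Pi X\|}{\|G-\Pi G\|},\qquad (w_s'\tilde b)_{s\in\mathcal C_j}=\Pi(X-\tilde\tau G). \tag{3.3}
$$
The resulting replacement of $X$ is the residual rotation used in [17] for replicated data from a Gaussian graphical model.

**Theorem 3.1.** *If $\min_jn_j>k$, the sweep based on (3.3) gives $(U^*,Y^q)\sim\lambda\otimes P$, for every neighborhood system and every true value of $(b,\tau)$.*

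## 4. Distributional results

### 4.1. Regularity conditions

Fix $K\ge1$ and $\beta\in(0,1]$. Let $\Theta_K$ be the closed ball of radius $1/K$ about $\theta_0$, and put $\psi_{s,\theta}=\dot\ell_{s,\theta}\circ Q_{s,\theta}$. Call an environment of $\mathcal C_j$ *regular* if $\Theta_K\subset\Theta$, each $\ell_{s,\theta}(x)$ is three times continuously differentiable on $\Theta_K$, and the following hold.

*Condition* (R.1): With $M_s=1+\sup_{\Theta_K}\max_{1\le i\le3}\|\nabla_\theta^i\ell_{s,\theta}\|$ and $\bar f_s=\sup_{\Theta_K}f_{s,\theta}$,
$$
n_j^{-1}\sum_{s\in\mathcal C_j}\int M_s^3\bar f_s\,d\mu_s\le K.
$$

*Condition* (R.2): The smallest eigenvalue of $I_{\theta_0}$ is at least $1/K$.

*Condition* (R.3): For $\theta\in\Theta_K$,
$$
n_j^{-1}\sum_{s\in\mathcal C_j}\int_0^1\|\psi_{s,\theta}-\psi_{s,\theta_0}\|^2\,du\le K\|\theta-\theta_0\|^{2\beta}.
$$

These are conditions on a regression model with independent responses, in which the neighbors serve as covariates. In Section 5 they are verified with $\beta=1/2$ for binary data and $\beta=1$ for Gaussian data. Let $\rho_j(K)$ be the $P$-probability that the environment of $\mathcal C_j$ is not regular.

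### 4.2. Results for the swept residuals

**Theorem 4.1.** *Assume (1.1) and $N\ge3$, and use (3.2) with $\epsilon_j=n_j^{-\beta/4}$. There is a constant $C$, depending only on $K,p,\beta$, such that*
$$
d_{\rm TV}\big(\mathcal L(U^*,Y^q),\ \lambda\otimes P\big)\le\omega_N+\Delta_N, \tag{4.1}
$$
*where*
$$
\omega_N=P\Big(\|\bar\theta-\theta_0\|>\frac{\log N}{\sqrt N}\Big),\qquad
\Delta_N=\sum_{j=1}^q\Big\{\frac{C(\log N)^{p+4}}{n_j^{\beta/4}}+\rho_j(K)\Big\}.
$$

Any $\sqrt N$-consistent pilot has $\omega_N\to0$; it need not be asymptotically linear or normal. The number of concliques may grow with $N$.

**Corollary 4.2.** *In the setting of Theorem 4.1, a test that has size $\gamma$ for $N$ i.i.d. uniform variables rejects, when applied to $U^*$, with probability within $\omega_N+\Delta_N$ of $\gamma$. If $q$ is fixed and $\omega_N+\Delta_N\to0$, then $(W^*_{1N},\dots,W^*_{qN})$ converges in distribution to $q$ independent Brownian bridges.*

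The first assertion covers tests based on extreme residuals, spatial autocorrelations or scan statistics, as well as functionals of (3.1).

The sweep can also calibrate an arbitrary statistic $T(Y)$, including those of [15], by the device of Besag and Clifford [4]. Starting from $Y$, perform the steps in the order $q,\dots,1$. From the resulting configuration run $B$ separate sweeps in the order $1,\dots,q$, ending at $Y^{(1)},\dots,Y^{(B)}$. Keep the same pilot throughout and draw fresh randomizers at every step. Set
$$
\hat p=\frac{1+\#\{i:T(Y^{(i)})\ge T(Y)\}}{B+1}.
$$

**Corollary 4.3.** *In the setting of Theorem 4.1, $\Pr(\hat p\le\gamma)\le\gamma+\omega_N+(B+1)\Delta_N$. In the setting of Theorem 3.1, $\Pr(\hat p\le\gamma)\le\gamma$.*

We next consider power. Let $G_{jN}(\cdot;\theta)$ be the empirical distribution function of $\{U_s(\theta;Y):s\in\mathcal C_j\}$. Since $Y^0=Y$,
$$
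\sup_u|W^*_{1N}(u)|\ge n_1^{1/2}\inf_\theta\sup_u|G_{1N}(u;\theta)-u|.
$$
The maximal Kolmogorov–Smirnov test is therefore consistent whenever $q$ is fixed, $n_1\to\infty$ and this infimum stays away from zero. For local alternatives, define
$$
g_{jN}(u)=n_j^{-1}\sum_{s\in\mathcal C_j}\int_0^u\psi_{s,\theta_0}(v)\,dv .
$$

**Proposition 4.4.** *Use the sweep of Theorem 4.1, and condition on a sequence of regular environments of $\mathcal C_1$, with $K$ fixed and $n=n_1\to\infty$. Suppose that the variables in $\mathcal C_1$ are independent with densities $f_{s,\theta_0}(1+n^{-1/2}a_s)$, where $|a_s|\le K$. Suppose also that $\|\bar\theta-\theta_0\|\le N^{-1/2}\log N$ with probability tending to one. Then $W^*_{1N}-D_N$ converges in distribution to a Brownian bridge, where*
$$
D_N(u)=\frac1n\sum_{s\in\mathcal C_1}\Big\{\int_0^ua_s(Q_{s,\theta_0}(v))\,dv-g_{1N}(u)'I_{\theta_0}^{-1}\int a_s\dot\ell_{s,\theta_0}f_{s,\theta_0}\,d\mu_s\Big\}.
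$$

Thus departures of order $n^{-1/2}$ remain visible. The second term is the usual subtraction of the part explained by a change of parameter.

### 4.3. Results for the original residuals

We now return to the processes of [15]. For an estimator $\hat\theta$, let
$$
W_{jN}(u)=N^{1/2}\{G_{jN}(u;\theta_0)-u\},\qquad \hat W_{jN}(u)=N^{1/2}\{G_{jN}(u;\hat\theta)-u\}.
$$
Consider any sequence of models (1.1) with $p,q,\beta$ fixed and $N\to\infty$.

*Condition* (C.1): For each $j$, $\liminf_N n_j/N>0$ and $\lim_{K\to\infty}\limsup_N\rho_j(K)=0$.

*Condition* (C.2): For a fixed $D$, each neighborhood has at most $D$ sites and each site belongs to at most $D$ neighborhoods.

*Condition* (C.3): $N^{1/2}(\hat\theta-\theta_0)=\bar J_N^{-1}Z_N+o_p(1)$, where $Z_N=N^{-1/2}\sum_s\chi_s$ and $\bar J_N=N^{-1}\sum_sJ_s$. The vectors $\chi_s$ and matrices $J_s$ are functions of $Y_s$ and its neighbors, and $E(\chi_s\mid Y_t,t\ne s)=0$. The variables $\|\chi_s\|^2$, $\|J_s\|$ and $\|\dot\ell_{s,\theta_0}(Y_s)\|$ are uniformly integrable over $s$ and $N$.

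The usual expansions of pseudolikelihood and coding estimators have the form (C.3). Let $\xi_s(u)\in\mathbb R^{q+p}$ consist of the $q$ entries
$$
(N/n_j)\,\mathbb I(s\in\mathcal C_j)\{\mathbb I(U_s(\theta_0;Y)\le u)-u\}
$$
followed by $\chi_s$. For $s,t\in\mathcal S$, write $s\approx t$ if $s=t$ or one is a neighbor of the other. Put
$$
\Gamma_N(u,v)=N^{-1}\sum_{(s,t):\,s\approx t}\xi_s(u)\xi_t(v)'.
$$
Let $\Xi_N$ be the array formed by $\bar J_N$ and the values of $g_{1N},\dots,g_{qN},\Gamma_N$ at rational arguments. Under (C.1)–(C.3) it is tight in the product topology, so it converges along subsequences.

**Theorem 4.5.** *(a) If (C.1) holds and $N^{1/2}(\hat\theta-\theta_0)=O_p(1)$, then*
$$
\max_j\sup_u\big|\hat W_{jN}(u)-W_{jN}(u)+g_{jN}(u)'N^{1/2}(\hat\theta-\theta_0)\big|=o_p(1).
$$
*(b) Suppose that (C.1)–(C.3) hold and $\Xi_N\to_d\Xi=(J,g_1,\dots,g_q,\Gamma)$, with $J$ almost surely invertible. Then, in the uniform norm,*
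$$
(\hat W_{jN})_{j\le q}\ \to_d\ (W_j-g_j'J^{-1}Z)_{j\le q}.
$$
*Here $W$ and the $g_j$ have continuous paths and, given $\Xi$, the process $(W(\cdot),Z)$ is centered Gaussian with covariance $\Gamma$.*

For a stationary field in the sampling framework of [15], with $\chi_s$ and $J_s$ defined by translation, the mean ergodic theorem gives convergence of $\Xi_N$. The limit is nonrandom if the field is ergodic under the sublattice that defines the concliques. The Gaussian conclusion of [15, Theorem 4.4] then holds with no mixing condition. The simple hypothesis corresponds to $\chi_s=0$ and $J_s$ the identity.

The estimation term has the opposite sign to the one printed in [15]. In a location family, overestimating $\theta$ lowers every residual and raises $G_{jN}$, which agrees with the sign here.

## 5. Examples

**Example 5.1 (Autologistic models at all parameter values).** Let $Y_s\in\{0,1\}$ have conditional log odds $w_s'\theta$, where $w_s=(1,\sum_{t\in\mathcal N(s)}Y_t)'$ and $\Theta=\mathbb R^2$. Assume (C.2), with $q$ fixed and $\liminf n_j/N>0$. Suppose that at least half of the sites of each conclique have nonempty neighborhoods contained in $\mathcal S$. Below, $c>0$ denotes constants free of $N$.

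Condition (R.1) holds because $w_s$ is bounded. If $p_\theta$ is the conditional success probability, then $\psi_{s,\theta}(u)=\{\mathbb I(u>1-p_\theta)-p_\theta\}w_s$. This gives (R.3) with $\beta=1/2$.

For (R.2), select greedily $cN$ sites of $\mathcal C_j$ with disjoint nonempty neighborhoods in $\mathcal S$. All full conditional probabilities are bounded below. Hence, given everything outside one of these neighborhoods, its sum takes each of the values 0 and 1 with probability at least $c$. By comparison with a binomial variable, each value occurs at least $cN$ times, except with probability $2e^{-cN}$. Since $(1,0)'$ and $(1,1)'$ are linearly independent, $\rho_j(K)\le2e^{-cN}$ for a fixed large $K$.

Take as pilot the maximizer of the conditional likelihood of $\mathcal C_1$. The log likelihood is concave with Hessian $-n_1I_\theta$. In a regular environment its maximizer is therefore within $4Kn_1^{-1/2}\|S_{\theta_0}(X)\|$ of $\theta_0$, whenever this quantity is sufficiently small. Hoeffding's inequality gives $\omega_N=O(N^{-1})$. Consequently
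$$
d_{\rm TV}(\mathcal L(U^*),\lambda)=O(N^{-1/8}\log^6N)
$$
for every $\theta_0$, uniformly over boundary conditions. This includes the Ising model at and below its critical temperature.

**Example 5.2 (Conditional Gaussian models).** In the model of Section 3.3, for large $K$,
$$
M_s(x)\le C(1+|x|+\|w_s\|)^2,\qquad \bar f_s(x)\le C\exp\{-c(|x|-C\|w_s\|)_+^2\}.
$$
Also $\psi_{s,\theta}(u)=\tau^{-1}(x_uw_s',\,x_u^2-1)'$, where $x_u$ is the standard normal quantile. An environment is thus regular with $\beta=1$ once $n_j^{-1}\sum\|w_s\|^7$ is bounded and the eigenvalues of $n_j^{-1}\sum w_sw_s'$ are bounded below.

**Example 5.3 (A non-Gaussian limit).** Consider the four-nearest neighbor Ising model on $\mathbb Z^2$, with spins $\pm1$, no external field and known coupling $\kappa$ above the critical value. It has two Gibbs measures $P^+$ and $P^-$ that are spin reversals of each other, have nonzero mean spin, are invariant under lattice symmetries and have trivial tails [12]. Observe $P=(P^++P^-)/2$ on growing squares, with the two checkerboard concliques.

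For neighbors $s,t$, let $r_{xy}$ be the probability of $(Y_s,Y_t)=(x,y)$ given all other spins. Then $r_{+-}r_{-+}=e^{-4\kappa}r_{++}r_{--}$. If $u>0$ is smaller than every full conditional probability, the conditional probability that both residuals are at most $u$ is
$$
u^2\,\frac{(r_{--}+r_{+-})(r_{--}+r_{-+})}{r_{--}}=u^2\{1-(1-e^{-4\kappa})r_{++}\}.
$$
Hence $\Gamma_{12}(u,u)$ takes the two values $-8u^2(1-e^{-4\kappa})P^\pm(Y_s=Y_t=1)$. They differ because the mean spin is nonzero. So $W_1(u)+W_2(u)$ is a mixture of two centered normal laws with different variances, and is not Gaussian.

The random covariance in Theorem 4.5 is therefore necessary. It also follows that Theorem 4.2 of [15] must be read with an ergodicity assumption.

## 6. Conclusions

Replacing each conclique after it has supplied its residuals removes the dependence between concliques. Using the same random numbers to perturb the estimate removes the effect of estimation as well. Each step is analyzed given its environment, where the observations are independent, and this is why no mixing condition is needed.

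The results have some limits. The swept tests are randomized even for continuous data, and they depend on the order of the concliques. Our power calculation covers only the conclique placed first. We do not claim that the exponent in (4.1) is sharp. Finally, our smoothness conditions concern densities and require each conclique to identify $\theta$, whereas those of [15] concern distribution functions, so the two sets of smoothness conditions are not directly comparable. Theorem 4.5(b) also restricts the form of the estimator, although Theorems 4.1 and 4.5(a) do not.

## 7. Proofs of the distributional results

### 7.1. Exact steps

Consider a Markov kernel that changes a configuration $Y$ on $\mathcal C_j$ only, producing a configuration $Y'$ and a vector $U'\in[0,1]^{n_j}$. Call it *exact* if $Y\sim P$ implies that $(U',Y')\sim\lambda\otimes P$ and that $(Y,Y')$ is exchangeable. It suffices to check these properties given the environment.

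A sweep of exact steps has output law $\lambda\otimes P$. Indeed, suppose that the residuals from the first $j-1$ steps are uniform and independent of $Y^{j-1}\sim P$. Step $j$ uses only $Y^{j-1}$ and fresh randomness. Its output is therefore independent of the earlier residuals and has law $\lambda\otimes P$, which completes the induction.

**Proof of Theorem 2.1.** Given the environment, the residuals of $X$ are i.i.d. uniform. The vector $Q_{\theta_0}V$ is a copy of $X$ independent of $(X,A)$. Each step is thus exact. ∎

**Proof of Theorem 3.1.** Fix the environment and write $X=\Pi X+re$ and $G=\Pi G+\tilde r\tilde e$, with $r,\tilde r>0$ and $e,\tilde e$ unit vectors in the kernel of $\Pi$. The vectors $e,\tilde e$ are independent and uniform on the unit sphere of this kernel. They are also independent of $(\Pi X,r,\Pi G,\tilde r)$.

By (3.3), the replacement values are $\Pi X+r\tilde e$, and the normal quantiles of the residuals are $\Pi G+\tilde re$. The step therefore interchanges $e$ and $\tilde e$. This is an involution preserving the law of $(X,G)$, so the step is exact. ∎

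### 7.2. Estimates within one conclique

Fix $j$ and a regular environment. Write $n=n_j$, $R=\log n$ and $\epsilon=n^{-\beta/4}$. Constants $c,C>0$ depend only on $K,p,\beta$, and we assume $n\ge n_0(K,p,\beta)\ge8$.

A subscript $h$, with $\|h\|\le R$, refers to the parameter $\theta_0+n^{-1/2}h$. Let $P_h$ be the corresponding product law on the conclique and $f_h$ its density. Put $I=I_0$, whose eigenvalues lie in $[1/K,K]$. Unless stated otherwise, $X\sim P_0$.

*Likelihood expansions.* Condition (R.1) permits differentiation under the integral. It gives $E_h\dot\ell_{s,h}=0$, $I_h=-n^{-1}\sum E_h\ddot\ell_{s,h}$ and $\|I_h-I\|\le CRn^{-1/2}$. Let
$$
\mathcal T(x)=\sup_{\|h\|\le R}\Big\|I+n^{-1}\sum_s\ddot\ell_{s,h}(x_s)\Big\|.
$$
Taylor's theorem yields
$$
\|S_h(x)-S_0(x)+Ih\|\le R\mathcal T(x),\qquad
\Big|\log\frac{f_h}{f_0}(x)-h'S_0(x)+\tfrac12h'Ih\Big|\le R^2\mathcal T(x). \tag{7.1}
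$$
For any fixed $h$,
$$
\mathcal T(x)\le\Big\|I_h+n^{-1}\sum\ddot\ell_{s,h}(x_s)\Big\|+\|I_h-I\|+CRn^{-3/2}\sum M_s(x_s).
$$
Bounding the first term by its second moment gives $E_h\mathcal T\le CRn^{-1/2}$.

*Scores on the uniform scale.* Put $\delta_s=\psi_{s,h}-\psi_{s,0}$, which has integral zero, and
$$
d_h(u)=S_h(Q_hu)-S_0(Q_0u)=n^{-1/2}\sum_s\delta_s(u_s).
$$
By (R.3), $E\|d_h(V)\|\le CRn^{-\beta/2}$.

Let $U^h$ be the vector of residuals (2.1) of $X$ at parameter $h$. Changing measure from $P_h$ to $P_0$ shows that $Q_hU^h=X$ almost surely. It also shows that $U^h$ has independent coordinates with densities $\Lambda_s=(f_{s,0}/f_{s,h})\circ Q_{s,h}$. Since $|\ell_{s,0}-\ell_{s,h}|\le Rn^{-1/2}M_s$, Markov's inequality gives
$$
\sum_sP_0(f_{s,0}>2f_{s,h})\le CR^3n^{-1/2}. \tag{7.2}
$$
Outside an event of this probability, $d_h(U^h)$ equals
$$
n^{-1/2}\sum_s\big(\delta_s\mathbb I(\Lambda_s\le2)\big)(U_s^h).
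$$
The covariance of this sum has trace at most $2n^{-1}\sum\int\|\delta_s\|^2$. Its mean is $n^{-1/2}\sum\int\delta_s\{\Lambda_s\mathbb I(\Lambda_s\le2)-1\}$. The factor in braces is bounded in absolute value by $2|\log\Lambda_s|\le2Rn^{-1/2}M_s\circ Q_{s,h}$. By Cauchy–Schwarz, the mean has norm at most $CR^2n^{-\beta/2}$.

With $\eta_h(u)=\min\{1,R^2\mathcal T(Q_hu)+\|d_h(u)\|\}$, we conclude that
$$
E\eta_h(V)+E\eta_h(U^h)\le CR^3n^{-\beta/2},\qquad\|h\|\le R. \tag{7.3}
$$

*Removing the pilot.* Define
$$
z(x)=I^{-1}S_0(x),\qquad m=z(X)-z(Q_0V),\qquad H=m+\epsilon\zeta_j .
$$
Fix a pilot value with $\bar h=n^{1/2}(\bar\theta-\theta_0)$ of norm at most $R$. In local coordinates (3.2) is $\hat H=\hat m+\epsilon\zeta_j$, where
$$
\hat m=\bar h+I_{\bar h}^{-1}\{S_{\bar h}(X)-S_{\bar h}(Q_{\bar h}V)\}.
$$
By (7.1), the expression in braces is within $R\mathcal T(X)+\|d_{\bar h}(V)\|$ of $I(m-\bar h)$. Also $I_{\bar h}^{-1}I$ is within $CRn^{-1/2}$ of the identity. Averaging over $V$ with $X=x$ fixed gives, uniformly in $\bar h$,
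$$
E_V\|\hat m-m\|\le e_0(x):=C\{R^2n^{-\beta/2}+Rn^{-1/2}\|z(x)\|+R\mathcal T(x)\}, \tag{7.4}
$$
and $Ee_0(X)\le CR^2n^{-\beta/2}$.

*Tail and density bounds.* The vectors $z(X)$ and $z(Q_0V)$ have the same law. Each has covariance $I^{-1}$ and is a sum of independent centered vectors whose third absolute moments total at most $Cn^{-1/2}$. The Berry–Esseen inequality, applied to each coordinate, gives
$$
\Pr(\|H\|>R\ \text{ or }\ \|\zeta_j\|>R)\le Cn^{-1/2}. \tag{7.5}
$$
Let $k_\epsilon$ be the density of $\epsilon\zeta_j$. We claim that
$$
\sup_{a\in\mathbb R^p}Ek_\epsilon(a-z(X))\le C. \tag{7.6}
$$
For a centered real variable $\xi$, symmetrization gives $|Ee^{i\xi}|^2\le\exp(-E\xi^2+\frac43E|\xi|^3)$. So the characteristic function of $z(X)$ has modulus at most $e^{-c\|t\|^2}$ for $\|t\|\le c\sqrt n$. By Fourier inversion, the left side of (7.6) is at most
$$
\int e^{-c\|t\|^2}dt+\int_{\|t\|>c\sqrt n}e^{-\epsilon^2\|t\|^2/2}dt .
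$$
This is bounded because $\epsilon\ge n^{-1/4}$.

### 7.3. Proof of Theorem 4.1 and its corollaries

We compare (3.2) with an exact step that depends on $\theta_0$ and is used only in the proof.

**Lemma 7.1.** *In a regular environment with $n\ge n_0$, there are an exact step and a function $e$ with $Ee(X)\le CR^{p+4}n^{-\beta/4}$ having the following property. For every input $x$ and every pilot value with $\|\bar h\|\le R$, the output laws of this step and of the step based on (3.2) are within $e(x)$ in total variation.*

**Proof.** *Construction.* On $\{\|H\|\le R\}$ put $U=U^H$. Given $(X,A,V)$, the variable $H$ has density $k_\epsilon(h-m)$. Apply the change of measure from Section 7.2 for each fixed $h$. On $\{\|h\|\le R\}$ it shows that $X=Q_HU$ almost surely and that $(H,U,V)$ has Lebesgue density
$$
\pi(h,u,v)=\frac{f_0}{f_h}(Q_hu)\;k_\epsilon\big(h-z(Q_hu)+z(Q_0v)\big).
$$
If $\|H\|\le R$, accept with the Metropolis probability $\min\{1,\pi(H,V,U)/\pi(H,U,V)\}$. Otherwise reject. Set $(X',U')=(Q_HV,U)$ on acceptance and $(X',U')=(X,V)$ on rejection.

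The accepted part of the law of $((X,V),(X',U'))$ is the image of the density $\min\{\pi(h,u,v),\pi(h,v,u)\}$ under
$$
(h,u,v)\mapsto\big((Q_hu,v),(Q_hv,u)\big).
$$
It is symmetric, as is seen by interchanging $u$ and $v$. The rejected part lies on the diagonal. Hence $(X,V)$ and $(X',U')$ are exchangeable. In particular $(X',U')\sim P_0\otimes\lambda$, and the step is exact.

*Probability of rejection.* By (7.6) and the symmetry of $k_\epsilon$, the conditional density of $H$ given $V$ is at most $C$. The same holds for its conditional density given $(X,A)$. Put $\eta=\eta_H(U)+\eta_H(V)$. Integrating (7.3) over $h$ gives
$$
E\{\eta\,\mathbb I(\|H\|\le R)\}\le CR^{p+3}n^{-\beta/2}. \tag{7.7}
$$
Work on the event where $\|H\|\le R$, $\|\zeta_j\|\le R$ and $\eta<\epsilon$. Let $r(u)=z(Q_Hu)-z(Q_0u)-H$. Then
$$
Ir(u)=\{S_0(Q_Hu)-IH-S_H(Q_Hu)\}+d_H(u),
$$
so (7.1) gives $\|r(U)\|+\|r(V)\|\le K\eta$.

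The argument of $k_\epsilon$ in $\pi(H,U,V)$ is
$$
z(Q_0V)-z(Q_0U)-r(U)=\epsilon\zeta_j .
$$
Its argument in $\pi(H,V,U)$ is therefore $-\{\epsilon\zeta_j+r(U)+r(V)\}$. The same identity gives $z(Q_HV)-z(Q_HU)=\epsilon\zeta_j+r(V)$. Using (7.1) for the two likelihood ratios, we obtain
$$
\Big|\log\frac{\pi(H,V,U)}{\pi(H,U,V)}\Big|
\le KR(\epsilon R+K\eta)+\eta+\frac{KR\eta}{\epsilon}+\frac{K^2\eta^2}{2\epsilon^2}
\le C\Big(R^2\epsilon+\frac{R\eta}\epsilon\Big).
$$
Now use $1-\min(1,t)\le|\log t|$, together with (7.5), (7.7) and Markov's inequality for the event $\eta\ge\epsilon$. The probability of rejection is at most
$$
CR^{p+4}(\epsilon+n^{-\beta/2}/\epsilon)=2CR^{p+4}n^{-\beta/4}.
$$

*Comparison with (3.2).* Given $(x,A,V)$, the vectors $\hat H$ and $H$ are normal with means $\hat m$ and $m$, and their coordinates are independent with variance $\epsilon^2$. They can be coupled so as to differ with probability at most $\|\hat m-m\|/\epsilon$. If they agree and the exact step accepts, the two outputs coincide. We may therefore take
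$$
e(x)=e_0(x)/\epsilon+\Pr(\text{rejection}\mid X=x),
$$
and (7.4) completes the proof. ∎

**Proof of Theorem 4.1.** If the environment is not regular, or if $n_j<n_0$, use the exact step of Theorem 2.1 and put $e=1$. Together with Lemma 7.1, this defines for each $j$ an exact step and a function $e_j$ of the whole configuration. After enlarging $C$, we have $\sum_j\int e_j\,dP\le\Delta_N$. Neither object depends on the pilot.

Start the actual sweep and the exact sweep from the same $Y$. Couple their steps maximally for as long as the outputs agree. Except with probability $\omega_N$,
$$
\|\bar\theta-\theta_0\|\le N^{-1/2}\log N\le n_j^{-1/2}\log n_j\qquad\text{whenever }n_j\ge8.
$$
On this event, the conditional probability of a first disagreement at step $j$ is at most $e_j$ evaluated at the input of the exact sweep. That input has unconditional law $P$. The sweeps therefore disagree with probability at most $\omega_N+\Delta_N$. The exact sweep has output law $\lambda\otimes P$ by Section 7.1. ∎

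Corollary 4.2 follows from (4.1) and Donsker's theorem.

**Proof of Corollary 4.3.** Exact steps are reversible for $P$. Suppose that they are used throughout, and condition on the end of the reverse sweep. Then $Y$ has the law of a forward sweep from that configuration, so $Y,Y^{(1)},\dots,Y^{(B)}$ are conditionally i.i.d. Hence $\Pr(\hat p\le\gamma)\le\gamma$.

For (3.2), apply the preceding coupling to all $B+1$ sweeps. Every exact step again has an input with law $P$, so the coupling fails with probability at most $\omega_N+(B+1)\Delta_N$. ∎

### 7.4. A uniform expansion and local power

We retain the notation of Section 7.2.

**Lemma 7.2.** *For fixed $K$ and $r_0$, and uniformly over regular environments,*
$$
\sup_{\|h\|\le r_0,\ u\in[0,1]}\Big|n^{-1/2}\sum_s\{\mathbb I(U_s^h\le u)-\mathbb I(U_s^0\le u)\}+h'g_{jN}(u)\Big|\to0
$$
*in probability as $n\to\infty$.*

**Proof.** Denote the normalized sum by $\mathcal D(h,u)$. Let $\phi_s(x)=\Pr(U_s^h\le u\mid X_s=x)$. Expanding the density about $h$,
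$$
P_0(U_s^h\le u)-u=\int\phi_s(f_{s,0}-f_{s,h})\,d\mu_s
=-n^{-1/2}h'\int_0^u\psi_{s,h}+O\Big(n^{-1}\int M_s^2\bar f_s\,d\mu_s\Big).
$$
By (R.1) and (R.3), $E\mathcal D(h,u)=-h'g_{jN}(u)+O(n^{-\beta/2})$ uniformly.

Put $L_s=\int M_s\bar f_s\,d\mu_s\ge1$. Then $\sum L_s\le Kn$ and $|U_s^h-U_s^{h_1}|\le n^{-1/2}L_s\|h-h_1\|$. The $s$th difference of indicators vanishes unless $|U_s^0-u|\le r_0L_sn^{-1/2}$. The variances of these differences thus total at most $2Kr_0\sqrt n$. For fixed $t>0$, Bernstein's inequality gives
$$
\Pr(|\mathcal D(h,u)-E\mathcal D(h,u)|>t)\le2e^{-c\sqrt n},
$$
where $c$ may now depend on $t$ and $r_0$. A union bound controls all points $(h_1,u_1)$ of a $1/n$-net of polynomial size.

On moving from $(h_1,u_1)$ to a point within $1/n$ of it, the $s$th difference can change only if $|U_s^{h_1}-u_1|\le2L_s/n$ or $|U_s^0-u_1|\le2L_s/n$. For any event $\mathcal E$ determined by $(X_s,A_s)$,
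$$
P_0(\mathcal E)\le2P_{h_1}(\mathcal E)+P_0(f_{s,0}>2f_{s,h_1}).
$$
Since $U_s^{h_1}$ is uniform under $P_{h_1}$, (7.2) shows that the number of such $s$ has bounded mean. This number is a sum of independent indicators, so it exceeds $t\sqrt n$ with probability at most $Ce^{-t\sqrt n}$. A second union bound controls the oscillation of $\mathcal D$ between net points.

Finally, Cauchy–Schwarz gives
$$
\|g_{jN}(u)-g_{jN}(v)\|\le(K|u-v|)^{1/2}, \tag{7.8}
$$
which controls the oscillation of $h'g_{jN}(u)$. ∎

**Proof of Proposition 4.4.** The likelihood ratio of the alternative to $P_0$ has second moment at most $e^{K^2}$, so the alternatives are contiguous. Hence Lemma 7.2 and the relation $e_0(X)=o_p(1)$ remain valid under them. The pilot is independent of $V$, so (7.4) gives $\hat H=m+o_p(1)=O_p(1)$. Uniformly in $u$,
$$
W^*_{1N}(u)=n^{-1/2}\sum_s\{\mathbb I(U_s^0\le u)-u\}-g_{1N}(u)'I^{-1}\{S_0(X)-S_0(Q_0V)\}+o_p(1).
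$$
The leading expression is a sum of independent terms with mean $D_N(u)$. Under $P_0$, its first term has covariance $g_{1N}(u)$ with $S_0(X)$. Its covariance function under $P_0$ is therefore
$$
\min(u,v)-uv-2g_{1N}(u)'I^{-1}g_{1N}(v)+2g_{1N}(u)'I^{-1}g_{1N}(v)=\min(u,v)-uv .
$$
Under the alternative this changes by $O(n^{-1/2})$. Lyapunov's theorem and (R.1) give finite-dimensional convergence. Asymptotic equicontinuity follows from Donsker's theorem, contiguity, (7.8) and $|a_s|\le K$. ∎

### 7.5. Proof of Theorem 4.5

For (a), apply Lemma 7.2 given the environment, with $h=n_j^{1/2}(\hat\theta-\theta_0)$, and multiply by $(N/n_j)^{1/2}$. Then let $K$ and $r_0$ increase.

For (b), let $\mathcal F_s$ be generated by the variables $Y_t,A_t$ with $t\ne s$. Then $E(\xi_s(u)\mid\mathcal F_s)=0$, and $\xi_t(v)$ is $\mathcal F_s$-measurable unless $t\approx s$. By (C.2) and (C.3), $Z_N$ has bounded second moments.

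Each $W_{jN}$ is a bounded multiple of a uniform empirical process, and $g_{jN}$ is tight in $C[0,1]$ by (7.8) and (C.1). These objects, $Z_N$ and $\Xi_N$ are thus jointly tight, and all limit processes have continuous paths. In view of (a), it remains to identify the conditional law of $(W,Z)$ given $\Xi$ along any convergent subsequence.

Take rational points $u_1,\dots,u_l$ and vectors $c_1,\dots,c_l\in\mathbb R^{q+p}$. Put
$$
x_s=\sum_ic_i'\xi_s(u_i),\qquad y_s=\sum_{t\approx s}x_t,\qquad L_N=N^{-1/2}\sum_sx_s .
$$
Let $\mathbf b_N$ be a finite subvector of $\Xi_N$ containing the entries of all $\Gamma_N(u_i,u_k)$. Then $N^{-1}\sum x_sy_s=\sigma(\mathbf b_N)$ for a fixed linear function $\sigma$.

For a compactly supported Lipschitz function $\Phi$, define $\Phi_\tau(\mathbf b)=\Phi(\mathbf b)e^{\tau^2\sigma(\mathbf b)/2}$. These functions are bounded and Lipschitz, uniformly in $\tau\in[0,1]$. We have
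$$
\frac{d}{d\tau}E\{\Phi_\tau(\mathbf b_N)e^{i\tau L_N}\}
=\frac{i}{\sqrt N}\sum_sE\Big\{x_s\Big(1-\frac{i\tau y_s}{\sqrt N}\Big)e^{i\tau L_N}\Phi_\tau(\mathbf b_N)\Big\}. \tag{7.9}
$$

We make two replacements in the $s$th term. First replace $1-i\tau y_s/\sqrt N$ by $e^{-i\tau y_s/\sqrt N}$. The total error is at most
$$
C\max_sE\{|x_sy_s|\min(1,|y_s|/\sqrt N)\},
$$
which tends to zero by uniform integrability.

Next replace $\mathbf b_N$ by the vector $\mathbf b_N^s$ obtained by deleting from each average all summands that involve $(Y_s,A_s)$. By (C.2), boundedly many summands are deleted. The variables $\nu_s=N\|\mathbf b_N-\mathbf b_N^s\|$ are therefore uniformly integrable. By Cauchy–Schwarz, the total error is at most
$$
C\sqrt N\max_sE\{|x_s|\min(1,\nu_s/N)\}\le C\max_s\big[E\{\nu_s\min(1,\nu_s/N)\}\big]^{1/2}\to0 .
$$

After both replacements, each term is the expectation of $x_s$ times a bounded $\mathcal F_s$-measurable variable, and so vanishes. Thus (7.9) tends to zero uniformly in $\tau$. Integrating over $[0,1]$ and passing to the limit $(L,\mathbf b)$ of $(L_N,\mathbf b_N)$ gives
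$$
E\{\Phi(\mathbf b)e^{iL+\sigma(\mathbf b)/2}\}=E\Phi(\mathbf b).
$$
Replacing $\Phi$ by $\Phi e^{-\sigma/2}$ shows that $E(e^{iL}\mid\mathbf b)=e^{-\sigma(\mathbf b)/2}$. Now let $\mathbf b$ exhaust the coordinates of $\Xi$. By martingale convergence,
$$
E(e^{iL}\mid\Xi)=\exp\Big\{-\tfrac12\sum_{i,k}c_i'\Gamma(u_i,u_k)c_k\Big\}.
$$
Together with continuity of paths, this identifies the conditional Gaussian law and proves (b). ∎
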